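\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand*{\qedex}{\hfill\ensuremath{\lozenge}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem*{introexamplecont}{Example B (continued)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbf{Z}}
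\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Degree sequences of zero entropy maps in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E07, 37P55. (11B37, 14G17, 30B30.)}
\keywords{Birational map, degree growth, zero entropy, algebraic stability, recurrence sequence, holonomic sequence, natural boundary}

\begin{abstract}
\noindent We study the degrees of the iterates of birational maps of zero entropy over fields of characteristic $p>0$. Bellon and Viallet conjectured that the degree sequence of a birational map is linear recurrent. The known counterexamples grow exponentially. We show that in characteristic $p$ the conjecture also fails for maps of polynomial growth, and that no change of model repairs it.

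We construct a birational map of $\PP^4$ over $\F_p(t)$ whose degrees, on every projective model and for every polarisation, are a constant multiple of $n^2-2n\log_p n$ up to $O(n)$, and a similar map of $\PP^5$ over $\F_p$. Their generating series have a natural boundary, and none of their iterates has an algebraically stable model. Every power of $\log n$ occurs in the second term of such an expansion. On a fixed model the conjecture fails from dimension three on, which is optimal, and it also fails for polynomial automorphisms.

Finally, we show that the zero entropy case in characteristic zero, which we leave open, would imply the Skolem--Mahler--Lech theorem for all holonomic sequences.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The complexity of a birational map is measured by the degrees of its iterates. Let $X$ be a normal projective variety of dimension $d$ over an algebraically closed field $K$, let $H$ be an ample divisor on $X$, and let $f\colon X\dashrightarrow X$ be a birational map. The \emph{degree sequence} of $f$ is
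$$\deg_H(f^n)\coloneqq (f^n)^*H\cdot H^{d-1}.$$
For a hyperplane $H$ in $X=\PP^d$, this is the common degree $\deg(f^n)$ of coprime forms that define $f^n$. We say that $f$ has \emph{zero entropy} if $\deg_H(f^n)^{1/n}\to 1$. By a recent theorem of Hu \cite{Hu}, this happens precisely when the degree sequence is polynomially bounded. A \emph{model} of $f$ is a normal projective variety together with a birational identification with $X$, and we use the same letter for the induced map. A smooth model is \emph{algebraically stable} if $(f^n)^*=(f^*)^n$ on numerical classes of divisors for all $n\geq1$. Two basic questions are:
\begin{enumerate}
\item[\textup{(Q1)}] Is the degree sequence linear recurrent? (Conjectured by Bellon and Viallet \cite{BV} for birational maps of complex projective space.)
\item[\textup{(Q2)}] Does $f$, or some iterate of $f$, have an algebraically stable model?
\end{enumerate}
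For surfaces, Diller and Favre \cite[Thm.~0.1]{DF} proved that finitely many blow-ups produce a stable model, so both answers are positive; this holds in every characteristic (see \cite{Xie}). In higher dimension, Hasselblatt and Propp \cite{HP} found a birational monomial map of $\PP^3$ whose degree sequence is not linear recurrent, and Bedford and Kim \cite{BK} found many more monomial examples. Bell, Diller, Jonsson, and Krieger \cite{BDJK} constructed birational maps whose degrees grow at a transcendental rate, which rules out a stable model.

All these counterexamples have positive entropy. Hasselblatt and Propp \cite[\S 9]{HP} asked whether further hypotheses can rescue the conjecture. Zero entropy is a natural one: it is the criterion for integrability proposed in \cite{BV}, and it excludes the irrational rotations on which the monomial examples rest. As far as we know, (Q1) and (Q2) have been open for maps of zero entropy over every field.

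In this paper, we answer both questions in the negative for maps of zero entropy over every algebraically closed field of characteristic $p>0$. The obstruction is a logarithmic term in the degree sequence that is present on \emph{every} model. Consider the formula
\begin{equation}\label{mainmap}
F(s,x,y,w)\coloneqq\Bigl(ts,\ \ x+\frac1{ts-1},\ \ (1-t)y+\frac1{ts-1},\ \ \bigl((s-1)x+y\bigr)w\Bigr),
\end{equation}
and write $\log_p$ for the real logarithm in base $p$.

\begin{introtheorem}[= Theorem \ref{main}]\label{introA}
Let $K$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $t\in K$ is transcendental over $\F_p$, then \eqref{mainmap} is a birational map of $\PP^4$. For every model and every ample divisor $H$ on it, there is a rational number $c>0$ such that
$$\deg_H(F^n)=c\,(n^2-2n\log_p n)+O(n).$$
\item If $t$ is a fifth coordinate, fixed by $F$, then \eqref{mainmap} is a birational map of $\PP^5$ defined over $\F_p$. For every model and every ample divisor $H$ on it, there is a rational number $c>0$ such that
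$$\deg_H(F^n)=c\,(n^3-3n^2\log_p n)+O(n^2).$$
\end{enumerate}
In both cases, the series $\sum\deg_H(F^n)z^n$ has the unit circle as a natural boundary, and no iterate of $F$ has an algebraically stable model.
\end{introtheorem}

In particular, the characteristic of the ground field can be read off from the degree sequence of any birational conjugate of $F$.

The logarithm comes from an observation of Lech \cite{Lech}: the linear recurrent sequence
\begin{equation}\label{lechseq}
a_m\coloneqq t^m+(1-t)^m-1
\end{equation}
vanishes exactly when $m$ is a power of $p$. The last coordinate $w_n$ of $F^n$ is $w$ times a product of $n$ factors. The $m$-th factor has a pole along the divisor $t^js=1$ for every $j$ with $1\leq j\leq m$, except when $a_{m-j}=0$. Counting poles, in the spirit of Halburd \cite{Halburd}, gives the degree of $w_n$. A change of model affects only finitely many divisors, whereas the missing poles are spread over infinitely many, so the logarithmic term survives. A height comparison (Lemma \ref{compare}) then shows that the other coordinates contribute only to the error term.

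\begin{introexample}
The effect of Lech's sequence is easiest to see on a single model. Let $t\in K$ be transcendental over $\F_p$, and consider
$$(\xi,\eta,z)\longmapsto\Bigl(t\xi,\ (1-t)\eta,\ z+\frac1{\xi+\eta-1}\Bigr).$$
The orbit of the point $(\xi,\eta)=(1,1)$ lies on the line $\xi+\eta=1$ at the times $1,p,p^2,\dots$. In the coordinates $x,y$ given by $\xi=1+1/x$ and $\eta=1+1/y$, this point is replaced by the line at infinity, and the map becomes
\begin{equation}\label{threefold}
f(x,y,z)\coloneqq\Bigl(\frac{x}{(t-1)x+t},\ \ \frac{y}{1-t-ty},\ \ z+\frac{xy}{xy+x+y}\Bigr).
\end{equation}
Each iteration adds one factor to the denominator of the last coordinate. This factor is quadratic, except at the times $p^i$, when it is linear.\qedex
\end{introexample}

This leads to exact formul\ae, and determines the smallest dimension in which (Q1) fails over such a field.

\begin{introtheorem}[= Theorem \ref{exact} \& Corollary \ref{sharp}]
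Suppose that $K$ has characteristic $p>0$ and is not algebraic over $\F_p$.
\begin{enumerate}
\item The birational map \eqref{threefold} of $\PP^3$ has $\deg(f^n)=2n+3-\lceil\log_pn\rceil$ for all $n\geq1$.
\item There is a polynomial automorphism $g$ of $\A^5$ with $\deg(g^n)=2n+1-\lceil\log_pn\rceil$ for all $n\geq1$.
\end{enumerate}
All zero entropy birational maps of $\PP^d$ over $K$ have a linear recurrent degree sequence if and only if $d\leq2$.
\end{introtheorem}

\begin{introexamplecont}
For $p=2$, the degrees of $f,f^2,f^3,\dots$ are
$$5,\ 6,\ 7,\ 9,\ 10,\ 12,\ 14,\ 16,\ 17,\ 19,\ \dots$$
Hasselblatt and Propp asked whether the conjecture holds for compositions of involutions, and whether every degree sequence satisfies a piecewise linear recurrence \cite[Questions 9.7 \& 9.8]{HP}. The map $f$ is a composition of three involutions. Moreover, its degrees satisfy no scalar recurrence given by a piecewise linear, or even a semialgebraic, function (Proposition \ref{semialg} and Remark \ref{involutions}).\qedex
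\end{introexamplecont}

The construction behind Theorem \ref{introA} applies to other recurrences. In Section \ref{secmodels}, we attach a birational map to a recurrence and express its degrees on all models through the number of zeros of that recurrence (Theorem \ref{general}). Sequences of the kind studied by Derksen \cite{Derksen} then give infinitely many different second terms.

\begin{introtheorem}[= Theorem \ref{logpowers}]
Suppose that $K$ has characteristic $p>0$ and is not algebraic over $\F_p$. For every integer $k\geq1$, there is a birational map $F$ of a projective space such that on every model and for every ample divisor $H$,
$$\deg_H(F^n)=c\,\Bigl(n^2-\frac{2}{k!}\,n(\log_pn)^k\Bigr)+O\bigl(n(\log n)^{k-1}\bigr)$$
for some $c>0$.
\end{introtheorem}

We do not settle the zero entropy case over $\C$, the field used in \cite{BV}. There, the Skolem--Mahler--Lech theorem says that the zero set of a linear recurrent sequence is eventually periodic. Whether the same is true for holonomic sequences is a question that goes back to Rubel \cite{Rubel}; see Bell, Burris, and Yeats \cite{BBY} for a partial result. In Section \ref{seczero}, we show that a positive answer to (Q1) would settle that question too.

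\begin{introtheorem}[= Theorem \ref{charzero}]
Let $K$ have characteristic zero. Suppose that $(\deg_H(f^n))$ is linear recurrent for every zero entropy birational map $f$ of a smooth projective rational variety over $K$ and every ample divisor $H$. Then the zero set of every holonomic sequence in $K$ is eventually periodic.
\end{introtheorem}

Several other problems remain. We do not know whether a zero entropy map of a threefold always has a stable model, nor whether (Q1) holds for zero entropy maps of threefolds over a finite field. In all our examples the leading term is an integral power of $n$, so they are compatible with Silverman's conjecture that the polynomial growth exponent is an integer \cite[Conj.~2]{Silverman}. It would be interesting to know whether a logarithm can occur in the leading term.

\section{Generalities}

\begin{center}
\fbox{\begin{minipage}{0.87\textwidth}
\textbf{Standing assumptions.} The field $K$ is algebraically closed. Whenever the letter $p$ occurs, it denotes the characteristic of $K$, which is then assumed to be positive. The variety $X$ is normal and projective of dimension $d\geq2$ over $K$, and $H$ is an ample Cartier divisor on $X$.
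\end{minipage}}
\end{center}

\subsection*{Recurrences and natural boundaries}
We first fix terminology for sequences.

\begin{definition}
A sequence is \emph{linear recurrent} if its generating series is a rational function. A sequence $(a_n)$ in a field of characteristic zero is \emph{holonomic} if there are polynomials $P_0,\dots,P_r$, not all zero, such that $P_0(n)a_n+\dots+P_r(n)a_{n+r}=0$ for all large $n$.
\end{definition}

We use the P\'olya--Carlson theorem \cite{Carlson} in the following form: a power series with integer coefficients and radius of convergence $1$ either has the unit circle as a natural boundary, or equals $P(z)/(1-z^M)^N$ for a polynomial $P$ and positive integers $M,N$.

\begin{lemma}\label{boundary}
Let $(d_n)$ be a sequence of integers. Suppose that there are an integer $k\geq1$ and a real number $c>0$ such that $\gamma(n)\coloneqq cn^k-d_n$ satisfies
$$\gamma(n)/n^{k-1}\to+\infty\quad\text{and}\quad\gamma(n)/n^k\to0.$$
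Then for every integer $m\geq1$, the series $\sum_n d_{mn}z^n$ has the unit circle as a natural boundary. In particular, $(d_{mn})_n$ is neither linear recurrent nor holonomic.
\end{lemma}

\begin{proof}
The radius of convergence is $1$. If the series were $P(z)/(1-z^M)^N$, then $d_{mMn}$, and hence $\gamma(mMn)$, would be a polynomial in $n$ for large $n$. The degree of this polynomial would be larger than $k-1$ and smaller than $k$, which is impossible. For the last claim, the generating series of a holonomic sequence satisfies a linear differential equation with polynomial coefficients, so it has only finitely many singularities.
\end{proof}

\begin{lemma}\label{stable}
If $X$ is an algebraically stable model of $f$, then $(\deg_H(f^n))$ is linear recurrent.
\end{lemma}

\begin{proof}
We have $\deg_H(f^n)=(f^*)^nH\cdot H^{d-1}$, and $f^*$ acts on a finite dimensional space of numerical classes. Apply the Cayley--Hamilton theorem.
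\end{proof}

\subsection*{Degrees and heights}
For a prime divisor $E$ of $X$, put $|E|\coloneqq E\cdot H^{d-1}$, a positive integer. Every $\varphi\in K(X)^*$ satisfies the product formula $\sum_E|E|\ord_E\varphi=0$. The \emph{height} of $\varphi$ is the degree of its divisor of poles,
$$h(\varphi)\coloneqq\sum_E|E|\max(0,-\ord_E\varphi).$$
It is also the degree of the divisor of zeros of $\varphi$, and it is positive when $\varphi$ is not constant. For a birational map $f$ of $X$, we write $f^*\varphi=\varphi\circ f$.

The next lemma is the usual comparison of heights under a morphism from $\PP^1$ (compare \cite[Thm.~B.2.5]{HS}), with the dependence on the coefficients made explicit.

\begin{lemma}\label{compare}
Suppose that $H$ is very ample and that $K(X)=K(b_1,\dots,b_{d-1},w)$. There are integers $e\geq1$ and $\delta\geq0$ such that every birational map $f$ of $X$ satisfies
$$\bigl|\deg_H(f)-e\,h(f^*w)\bigr|\leq\delta\sum_{i=1}^{d-1}h(f^*b_i).$$
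\end{lemma}

\begin{proof}
Let $\sigma_0,\dots,\sigma_k$ be a basis of the sections of $\mathcal O_X(H)$, and put $\varphi_i=\sigma_i/\sigma_0$. Since $X$ is normal, $f$ is defined at the generic point of every prime divisor $E$. Since the $\sigma_i$ have no common zero, the coefficient of $E$ in $f^*\mathrm{div}(\sigma_0)$ is $-\min_i\ord_Ef^*\varphi_i$. Write
$$(\varphi_0:\dots:\varphi_k)=(P_0:\dots:P_k)$$
with polynomials $P_i\in K[b,w]$ that have no common factor, where $b=(b_1,\dots,b_{d-1})$. By the product formula,
\begin{equation}\label{degmu}
\deg_H(f)=\sum_E|E|\,\mu_E,\quad\text{where }\mu_E\coloneqq-\min_i\ord_Ef^*P_i.
\end{equation}

Let $e$ be the largest degree in $w$ of the $P_i$. The $\varphi_i$ generate $K(X)$, so $e\geq1$. The binary forms $\widetilde P_i\coloneqq W_0^eP_i(b,W_1/W_0)$ have no common zero on $\PP^1$ over an algebraic closure of $K(b)$. By the Nullstellensatz, there are an integer $M\geq e$, a nonzero $G\in K[b]$, and forms $Q_{ij}\in K[b][W_0,W_1]$ of degree $M-e$ such that
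\begin{equation}\label{nullst}
G\,W_j^M=\sum_iQ_{ij}\widetilde P_i\quad\text{for }j=0,1.
\end{equation}
Let $\delta$ bound the total degree in $b$ of all $P_i$ and $Q_{ij}$. None of these data depends on $f$.

For a prime divisor $E$, put
$$\omega_E\coloneqq\max(0,-\ord_Ef^*w),\qquad\beta_E\coloneqq\sum_i\max(0,-\ord_Ef^*b_i).$$
Clearly $\mu_E\leq e\omega_E+\delta\beta_E$. Substituting $(W_0,W_1)=(1,w)$ in \eqref{nullst} and applying $f^*$ gives
$$M\omega_E-\ord_Ef^*G\leq(M-e)\omega_E+\delta\beta_E+\mu_E.$$
Hence
$$-\delta\beta_E-\ord_Ef^*G\ \leq\ \mu_E-e\omega_E\ \leq\ \delta\beta_E.$$
Multiply by $|E|$ and sum over $E$. The terms involving $f^*G$ sum to zero, and \eqref{degmu} gives the result.
\end{proof}

We also need to know that a derivation lowers orders of vanishing by a bounded amount.

\begin{lemma}\label{derivation}
Let $E$ be a prime divisor of $X$ and let $\partial$ be a $K$-derivation of $K(X)$. There is a constant $C$ such that $\ord_E(\partial\varphi)\geq\ord_E\varphi-C$ for all $\varphi\in K(X)^*$.
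\end{lemma}

\begin{proof}
Let $\pi$ be a uniformiser of the local ring $\mathcal O_{X,E}$. This ring is a localisation of a finitely generated $K$-algebra, so $\pi^c\partial$ maps it into itself for some $c\geq0$. If $\varphi=\pi^kv$ with $v$ a unit, then $\partial\varphi=k\pi^{k-1}v\,\partial\pi+\pi^k\partial v$ has order at least $k-1-c$.
\end{proof}

\subsection*{Lech's sequence}
Here and below, the powers of $p$ include $p^0=1$.

\begin{lemma}[Lech \cite{Lech}]\label{lech}
Let $t$ be transcendental over $\F_p$, and let $(a_m)_{m\geq0}$ be the sequence \eqref{lechseq}. Then $a_m=0$ if and only if $m$ is a power of $p$. Hence for $n\geq1$,
$$\#\{0\leq m<n: a_m=0\}=\lceil\log_pn\rceil.$$
\end{lemma}

\begin{proof}
We have $a_0=1$, $a_1=0$, and $a_{pm}=a_m^p$. If $m>1$ is prime to $p$, then the coefficient of $t$ in $a_m$ is $-m\neq0$.
\end{proof}

\section{Exact degrees on a fixed model}

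In this section, $t\in K$ is transcendental over $\F_p$ and $(a_m)$ is Lech's sequence \eqref{lechseq}. Besides the map \eqref{threefold}, we consider the polynomial automorphism of $\A^5$ given by
\begin{equation}\label{polyaut}
g(s,u,v,y,z)\coloneqq\bigl(s,\ \ tu+(t-1)s^2,\ \ (1-t)v-ts^2,\ \ z,\ \ y+(u+v+s^2)z\bigr).
\end{equation}
It acts linearly on the last two coordinates, as do the automorphisms of polynomial growth in Urech \cite{Urech}.

\begin{theorem}\label{exact}
For all $n\geq1$, the maps \eqref{threefold} and \eqref{polyaut} satisfy
$$\deg(f^n)=2n+3-\lceil\log_pn\rceil\quad\text{and}\quad\deg(g^n)=2n+1-\lceil\log_pn\rceil.$$
\end{theorem}

\begin{proof}
Put $\xi=1+1/x$ and $\eta=1+1/y$. Then $f^*\xi=t\xi$, $f^*\eta=(1-t)\eta$, and $f^*z=z+1/(\xi+\eta-1)$. Thus $f$ is birational, and
$$f^n(x,y,z)=\Bigl(\frac{x}{L_n},\ \ \frac{y}{M_n},\ \ z+\sum_{m=0}^{n-1}\frac{xy}{N_m}\Bigr)\eqqcolon(x_n,y_n,z_n),$$
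where
\begin{gather*}
L_n=(t^n-1)x+t^n,\qquad M_n=((1-t)^n-1)y+(1-t)^n,\\
N_m=a_mxy+(1-t)^mx+t^my.
\end{gather*}
For $n\geq1$, the polynomials $L_n$ and $M_n$ have degree one and a nonzero constant term. Each $N_m$ is irreducible, since it has degree one in $x$, with coprime coefficients $a_my+(1-t)^m$ and $t^my$. No two of the $N_m$ are proportional, since the ratios $t^m/(1-t)^m$ are distinct. None is proportional to $x$, $y$, $L_n$, or $M_n$, since each involves both variables. It follows that
$$Q\coloneqq L_nM_nN_0N_1\cdots N_{n-1}$$
is the least common denominator of $x_n,y_n,z_n$. So $\deg(f^n)$ is the largest of the degrees of $Q$, $Qx_n$, $Qy_n$, and $Qz_n$. The first three have degree $\deg Q$. The last is the sum of $zQ$ and a polynomial in $x,y$ of degree at most $\deg Q+1$, so its degree is $\deg Q+1$. Finally, $N_m$ has degree $1$ if $a_m=0$ and degree $2$ otherwise. By Lemma \ref{lech}, $\deg Q=2+2n-\lceil\log_pn\rceil$.

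The map $g$ multiplies $u+s^2$ by $t$ and $v+s^2$ by $1-t$. Hence
$$c_m\coloneqq(g^m)^*(u+v+s^2)=t^mu+(1-t)^mv+a_ms^2$$
has degree $1$ if $a_m=0$ and degree $2$ otherwise. The last two coordinates of $g^n$ are $z_{n-1}$ and $z_n$, where now $z_{-1}=y$, $z_0=z$, and $z_{m+1}=z_{m-1}+c_mz_m$. By induction, $\deg z_{m+1}=\deg z_m+\deg c_m$, so $\deg z_n=1+2n-\lceil\log_pn\rceil\geq3$. The first three coordinates of $g^n$ have degree at most two.
\end{proof}

\begin{corollary}\label{sharp}
All zero entropy birational maps of $\PP^d$ over $K$ have a linear recurrent degree sequence if and only if $d\leq2$.
\end{corollary}

\begin{proof}
The case $d=1$ is trivial. For $d=2$, every birational map lifts to an algebraically stable map of an iterated blow-up of $\PP^2$ (\cite[Thm.~0.1]{DF}; see \cite{Xie} for arbitrary characteristic). The proof of Lemma \ref{stable} then applies to the pullback of the class of a line.

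For $d\geq3$, let $f$ act trivially on $d-3$ further affine coordinates. These add numerators of degree $\deg Q+1$ in the proof above, so the degrees do not change. Now apply Lemma \ref{boundary} with $k=1$.
\end{proof}

The sequence also escapes a much larger class of recurrences, which includes the piecewise linear ones.

\begin{proposition}\label{semialg}
Put $d_n=\deg(f^n)$ for the map \eqref{threefold}. There is no semialgebraic function $\Phi\colon\R^k\to\R$ such that $d_{n+k}=\Phi(d_n,\dots,d_{n+k-1})$ for all large $n$.
\end{proposition}

\begin{proof}
The difference $d_{n+1}-d_n$ is $1$ if $n$ is a power of $p$, and is $2$ otherwise. Suppose that $\Phi$ exists, and consider the semialgebraic set
$$T\coloneqq\{\tau\in\R:\Phi(\tau,\tau+2,\dots,\tau+2k-2)=\tau+2k\}.$$
For large $i$, we have $d_n\in T$ for $n=p^i-k$, and $d_n\notin T$ for $n=p^i-k+1$. So both $T$ and its complement are unbounded above. This is impossible for a finite union of points and intervals.
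\end{proof}

\begin{remark}\label{involutions}
In the coordinates $(\xi,\eta,z)$, the map $f$ is obtained by applying, in this order, the three involutions that send $(\xi,\eta,z)$ to
$$\Bigl(\xi,\ \eta,\ -z-\frac1{\xi+\eta-1}\Bigr),\qquad\Bigl(\frac1\xi,\ \frac1\eta,\ -z\Bigr),\qquad\Bigl(\frac t\xi,\ \frac{1-t}\eta,\ z\Bigr).$$
\end{remark}

\section{Degrees on an arbitrary model}\label{secmodels}

The logarithm in Theorem \ref{exact} depends on the choice of coordinates, because it is caused by the orbit of a single divisor, the hyperplane at infinity. We now construct maps for which infinitely many divisors follow the same recurrence, one after the other. In this section, the characteristic of $K$ is arbitrary.

\subsection*{The map attached to a recurrence}
We treat two cases at once:
\begin{itemize}
\item the \emph{constant case}, where $\varepsilon\coloneqq0$, $R\coloneqq K$, and $q\in K^*$ is not a root of unity;
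\item the \emph{variable case}, where $\varepsilon\coloneqq1$, $R\coloneqq K[t]$ is a polynomial ring, and $q\coloneqq t$.
\end{itemize}
Choose a matrix $A\in\mathrm M_r(R)$ with $\det A\neq0$, a column vector $b\in R^r$, and a row vector $\ell(s)\in R[s]^r$ such that $\ell(q^m)\neq0$ for all $m\in\Z$. These data define a linear recurrent sequence and its counting function,
\begin{equation}\label{defN}
a_m\coloneqq\ell(q^m)A^mb,\qquad N(n)\coloneqq\#\{0\leq m<n:a_m\neq0\}.
\end{equation}
Let $u$ be a column of $r$ variables. On the affine space $V\coloneqq\Spec R[s,u,w]$, of dimension $r+2+\varepsilon$ over $K$, consider the map over $R$ given by
\begin{equation}\label{genmap}
F(s,u,w)\coloneqq\Bigl(qs,\ \ Au+\frac{b}{qs-1},\ \ (\ell(s)u)\,w\Bigr).
\end{equation}
It is birational, since $s$, $u$, and $w$ can be recovered in turn. Write $F^n(s,u,w)=(s_n,u_n,w_n)$. By induction,
\begin{equation}\label{iterates}
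s_n=q^ns,\qquad u_n=A^nu+\sum_{j=1}^n\frac{A^{n-j}b}{q^js-1},\qquad w_n=w\prod_{m=0}^{n-1}c_m,
\end{equation}
where $c_m\coloneqq\ell(s_m)u_m$. For $j\geq1$, let $E_j$ be the prime divisor $q^js=1$ of $V$. These divisors are distinct, and the functions in \eqref{iterates} have no other poles on $V$.

\begin{lemma}\label{poles}
We have $\ord_{E_j}w_n=-N(n-j)$ for $1\leq j<n$, and $\ord_{E_j}w_n=0$ for $j\geq n$.
\end{lemma}

\begin{proof}
By \eqref{iterates}, $c_m$ is the following polynomial in $u$, with coefficients in the fraction field of $R[s]$:
$$c_m=\ell(q^ms)A^mu+\sum_{i=1}^m\frac{\ell(q^ms)A^{m-i}b}{q^is-1}.$$
Its order along $E_j$ is the least order of its coefficients. The row of coefficients of $u$ is regular along $E_j$ and restricts there to $\ell(q^{m-j})A^m\neq0$. In the sum, only a term with $i=j$ can have a pole along $E_j$, and its numerator restricts there to $a_{m-j}$. Hence
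$$\ord_{E_j}c_m=\begin{cases}-1&\text{if $j\leq m$ and $a_{m-j}\neq0$,}\\0&\text{otherwise.}\end{cases}$$
Now sum over $m<n$.
\end{proof}

\subsection*{Comparison with a model}
Let $X$ be any normal projective variety with $K(X)=K(V)$, and let $H$ be ample on $X$. We identify prime divisors with their valuations. Since $X$ and $V$ have isomorphic dense open subsets, all but finitely many prime divisors of either one are prime divisors of the other. Let $S$ be the finite set of prime divisors of $X$ that are not prime divisors of $V$. We put $|E_j|\coloneqq0$ for the finitely many $j$ for which $E_j$ is not a divisor of $X$. Implied constants may depend on $X$, $H$, and the data defining $F$.

\begin{lemma}\label{exceptional}
Let $E\in S$.
\begin{enumerate}
\item\label{exc1} The integers $\ord_E(q^js-1)$, for $j\geq1$, are bounded above.
\item\label{exc2} The order of the pole along $E$ is $O(1+\varepsilon m)$ for $s_m$, for the entries of $u_m$, and for $c_m$. It is $O(n^{1+\varepsilon})$ for $w_n$.
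\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{derivation} to $\partial=s\,\partial/\partial s$. If $\ord_E(q^js-1)>0$, then $\partial(q^js-1)=q^js$ has order zero, and so $\ord_E(q^js-1)\leq C$. This proves \eqref{exc1}.

For $i\leq m$, the element $q^i$ and the entries of $A^i$ lie in $K$ in the constant case, and are polynomials in $t$ of degree $O(m)$ in the variable case. Their poles along $E$ therefore have order $O(\varepsilon m)$. By \eqref{exc1}, the functions $1/(q^js-1)$ have poles of bounded order. All the bounds in \eqref{exc2} now follow from \eqref{iterates}.
\end{proof}

\begin{lemma}\label{weights}
There is an integer $\kappa>0$ such that $|E_j|=\kappa$ for all large $j$ in the constant case, and $|E_j|=\kappa j+O(1)$ in the variable case.
\end{lemma}

\begin{proof}
The functions $q^js$ and $q^js-1$ have the same poles. Counting the zeros of the second one on $X$ gives
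\begin{equation}\label{zeros}
h(q^js)=|E_j|+\sum_{E\in S}|E|\max\bigl(0,\ord_E(q^js-1)\bigr).
\end{equation}
In the constant case, $h(q^js)=h(s)$. Since $q$ is not a root of unity, each $E\in S$ is a zero of $q^js-1$ for at most one $j$. So the sum in \eqref{zeros} vanishes for large $j$, and we take $\kappa=h(s)$.

In the variable case, $|h(t^js)-j\,h(t)|\leq h(s)$, and the sum in \eqref{zeros} is bounded by Lemma \ref{exceptional}.\eqref{exc1}. We take $\kappa=h(t)$.
\end{proof}

\begin{theorem}\label{general}
Let $F$ be the map \eqref{genmap}. For every model $X$ and every ample divisor $H$ on $X$, there is a rational number $c>0$ such that
$$\deg_H(F^n)=c\sum_{j=1}^{n-1}j^{\varepsilon}N(n-j)+O(n^{1+\varepsilon}).$$
\end{theorem}

\begin{proof}
Replacing $H$ by $kH$ multiplies all degrees by $k^d$, so we may assume that $H$ is very ample.

By \eqref{iterates}, the poles on $X$ of an entry of $u_n$ lie in $S\cup\{E_1,\dots,E_n\}$, and they are at most simple along the $E_j$. By Lemmas \ref{exceptional} and \ref{weights}, such an entry has height $O(n^{1+\varepsilon})$. The same bound holds for $s_n$ and, in the variable case, for the invariant function $t$. Lemma \ref{compare}, applied to the coordinates of $V$, gives an integer $e\geq1$ such that
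$$\deg_H(F^n)=e\,h(w_n)+O(n^{1+\varepsilon}).$$
By Lemmas \ref{poles} and \ref{exceptional},
$$h(w_n)=\sum_{j=1}^{n-1}|E_j|\,N(n-j)+O(n^{1+\varepsilon}).$$
Since $N(n-j)\leq n$, Lemma \ref{weights} shows that replacing $|E_j|$ by $\kappa j^\varepsilon$ changes the sum by $O(n^{1+\varepsilon})$. The theorem follows with $c=e\kappa$.
\end{proof}

\section{Logarithmic terms and stable models}

\subsection*{Maps without a stable model}
We apply Theorem \ref{general} to Lech's sequence.

\begin{theorem}\label{main}
Let $F$ be given by \eqref{mainmap}, let $X$ be a model of $F$, and let $H$ be an ample divisor on $X$.
\begin{enumerate}
\item\label{main1} If $t\in K$ is transcendental over $\F_p$, then $\deg_H(F^n)=c\,(n^2-2n\log_pn)+O(n)$ for some rational $c>0$.
\item\label{main2} If $t$ is a fifth coordinate, fixed by $F$, then $\deg_H(F^n)=c\,(n^3-3n^2\log_pn)+O(n^2)$ for some rational $c>0$.
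\end{enumerate}
In both cases, $F$ has zero entropy, the series $\sum\deg_H(F^n)z^n$ has the unit circle as a natural boundary, and no iterate $F^m$ with $m\geq1$ has an algebraically stable model.
\end{theorem}

\begin{proof}
The map \eqref{mainmap} is the map \eqref{genmap} for
$$q=t,\qquad A=\begin{pmatrix}1&0\\0&1-t\end{pmatrix},\qquad b=\begin{pmatrix}1\\1\end{pmatrix},\qquad\ell(s)=(s-1,\ 1).$$
We are in the constant case in \eqref{main1} and in the variable case in \eqref{main2}. The sequence \eqref{defN} is $a_m=t^m-1+(1-t)^m$, so $N(i)=i-\lceil\log_pi\rceil$ by Lemma \ref{lech}. Since $0\leq\sum_{i=1}^n\log(n/i)\leq n$, we have
\begin{align*}
\sum_{i=1}^{n-1}N(i)&=\frac{n^2}2-n\log_pn+O(n),\\
\sum_{i=1}^{n-1}(n-i)N(i)&=\frac{n^3}6-\frac{n^2}2\log_pn+O(n^2).
\end{align*}
Theorem \ref{general} gives the two asymptotic formul\ae.

Lemma \ref{boundary}, with $k=2$ or $k=3$, now shows that $\sum_n\deg_H(F^{mn})z^n$ has a natural boundary for every $m\geq1$. This holds on every model, so by Lemma \ref{stable} no model is algebraically stable for $F^m$.
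\end{proof}

\begin{remark}
The map of $\PP^5$ in \eqref{main2} is defined over $\Z$. In characteristic zero, the polynomial $a_m$ vanishes only for $m=1$, and Theorem \ref{general} gives $\deg_H(F^n)=cn^3+O(n^2)$. So the logarithmic term is absent over $\Q$, but appears after reduction modulo every prime.
\end{remark}

\subsection*{Higher powers of the logarithm}
Let $\mathrm{s}_p(m)$ denote the sum of the digits of $m$ in base $p$. The following lemma is a one-variable version of the alternating sums that appear among the examples of Derksen \cite{Derksen}.

\begin{lemma}\label{digits}
Let $t$ be transcendental over $\F_p$, let $k\geq1$, and put
$$a_m\coloneqq\sum_{\emptyset\neq I\subseteq\{1,\dots,k+1\}}(-1)^{k+1-\#I}\Bigl(\sum_{i\in I}t^i\Bigr)^m.$$
For $m\geq1$, we have $a_m=0$ if and only if $\mathrm{s}_p(m)\leq k$.
\end{lemma}

\begin{proof}
By inclusion and exclusion,
$$a_m=\sum_{\substack{m_1+\dots+m_{k+1}=m\\m_1,\dots,m_{k+1}\geq1}}\binom{m}{m_1,\dots,m_{k+1}}\,t^{\,\sum im_i}.$$
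The expansion in base $p$ writes $m$ as a sum of $\mathrm{s}_p(m)$ powers $\pi_1\leq\pi_2\leq\cdots$ of $p$. By Kummer's theorem, a multinomial coefficient is nonzero modulo $p$ exactly when the $m_i$ add up without carries. This means that they arise by distributing the $\pi_j$ into $k+1$ groups, which here must be nonempty. If $\mathrm{s}_p(m)\leq k$, there is no such distribution, and $a_m=0$.

Otherwise, every such distribution satisfies $m_1+\dots+m_j\geq\pi_1+\dots+\pi_j$ for $j\leq k$. Since
$$\sum_{i=1}^{k+1}im_i=(k+1)m-\sum_{j=1}^k(m_1+\dots+m_j),$$
the largest exponent of $t$ is attained by exactly one tuple, the one with $m_i=\pi_i$ for $i\leq k$. Hence $a_m\neq0$.
\end{proof}

\begin{theorem}\label{logpowers}
Suppose that $K$ is not algebraic over $\F_p$, and let $k\geq1$. There is a birational map $F$ of the projective space of dimension $2^{k+1}+1$ such that for every model and every ample divisor $H$ on it,
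$$\deg_H(F^n)=c\,\Bigl(n^2-\frac2{k!}\,n(\log_pn)^k\Bigr)+O\bigl(n(\log n)^{k-1}\bigr)$$
for some $c>0$.
\end{theorem}

\begin{proof}
Choose $t\in K$ transcendental over $\F_p$. In the constant case of \eqref{genmap}, take $q=t$, and index the $r=2^{k+1}-1$ coordinates of $u$ by the sets $I$ of Lemma \ref{digits}. Let $A$ be diagonal with entries $\sum_{i\in I}t^i$, let all entries of $b$ be $1$, and let $\ell$ have entries $(-1)^{k+1-\#I}$. Then \eqref{defN} is the sequence of Lemma \ref{digits}.

The number of $m<p^L$ with $\mathrm{s}_p(m)\leq k$ is $\binom Lk+O(L^{k-1})$. Hence for $i\geq2$,
$$N(i)=i-\frac{(\log_pi)^k}{k!}+O\bigl((\log i)^{k-1}\bigr).$$
Sum over $i<n$ and apply Theorem \ref{general}.
\end{proof}

\begin{question}
Does every zero entropy birational map of a threefold have an iterate with an algebraically stable model?
\end{question}

\section{Characteristic zero}\label{seczero}

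In characteristic zero, the sequences \eqref{defN} have eventually periodic zero sets, so Theorem \ref{general} gives no obstruction. The idea of Example B still applies to recurrences with polynomial coefficients, and gives the following implication.

\begin{theorem}\label{charzero}
Let $K$ have characteristic zero. Suppose that $(\deg_H(f^n))$ is linear recurrent for every zero entropy birational map $f$ of a smooth projective rational variety over $K$ and every ample divisor $H$. Then the zero set of every holonomic sequence in $K$ is eventually periodic.
\end{theorem}

\begin{proof}
Let $(a_n)$ be holonomic and not eventually zero. After discarding finitely many terms, we may assume that $\sum_{i=0}^rP_i(n)a_{n+i}=0$ for all $n\geq0$, where $r\geq1$ and $P_0P_r$ has no zero in $\Z_{\geq0}$. The companion matrix $A(s)\in\mathrm{GL}_r(K(s))$ is then defined and invertible at every $n\in\Z_{\geq0}$. The columns $v_n=(a_n,\dots,a_{n+r-1})^{\mathsf T}$ satisfy $v_{n+1}=A(n)v_n$. Put $\ell=(1,0,\dots,0)$ and
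$$\ell_m(s)\coloneqq\ell A(s+m-1)\cdots A(s).$$
For $m,n\geq0$, we have $\ell_m(n)\neq0$ and $a_{m+n}=\ell_m(n)v_n$.

Suppose first that $\ell_m$ and $\ell_{m+k}$ are proportional over $K(s)$ for some $m\geq0$ and $k\geq1$. Cancelling the common matrix factors and shifting $s$, we get $\ell_k(s)=\rho(s)\ell$, where $\rho$ has no zero or pole in $\Z_{\geq0}$. Then $a_{n+k}=\rho(n)a_n$, and the zero set is periodic. From now on, we assume that no two of the $\ell_m$ are proportional.

Let $Y$ be the blow-up of $\PP^{r+1}$, with affine coordinates $(s,u)$, at the point $P=(0,v_0)$, and let $E$ be the exceptional divisor. On $X\coloneqq Y\times\PP^1\times\PP^1$, of dimension $d=r+3$, consider the birational map
$$f(s,u,z,w)\coloneqq\Bigl(s+1,\ \ A(s)u,\ \ z,\ \ zw+\frac1{\ell u}\Bigr).$$
With $c_m\coloneqq\ell_m(s)u$, the last coordinate of $f^n$ is
$$w_n=z^nw+\sum_{m=0}^{n-1}\frac{z^{n-1-m}}{c_m}.$$
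It has degree $O(n^2)$, and the other coordinates have degree $O(n)$, so $f$ has zero entropy.

We compute the divisor of poles of $w_n$ near $E$. The terms of $w_n$ involve distinct monomials in $z$ and $w$. So for a prime divisor $D$ of $Y$, the pole of $w_n$ along $D\times\PP^1\times\PP^1$ has order $\max(0,\ord_Dc_0,\dots,\ord_Dc_{n-1})$. The only other poles are $z=\infty$ and $w=\infty$. Each $c_m$ is regular at $P$, with value $a_m$ and nonzero differential. If $a_m=0$, then exactly one component of the divisor of $c_m$ passes through $P$. It is smooth at $P$, and it is the closure of the hyperplane $\ell_mu=0$ over $K(s)$. These hypersurfaces are distinct for distinct $m$.

Put $\nu(n)\coloneqq\#\{0\leq m<n:a_m=0\}$. Let $\Lambda$ be a line in $E\times\{\mathrm{pt}\}\times\{\mathrm{pt}\}$, and let $Z$ and $W$ be the classes of the fibres of $z$ and $w$. We also write $E$ for its pullback to $X$. The class $(f^n)^*W$ is that of the divisor of poles of $w_n$. This divisor contains $E$ with coefficient $\min(1,\nu(n))$, and $E\cdot\Lambda=-1$. It contains, with coefficient one, the strict transforms of $\nu(n)$ hypersurfaces that are smooth at $P$, and each has intersection number $1$ with $\Lambda$. Its other components have intersection number $0$ with $\Lambda$. Therefore
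\begin{equation}\label{count}
(f^n)^*W\cdot\Lambda=\nu(n)-\min(1,\nu(n)).
\end{equation}

It remains to recover this number from degree sequences. The function
$$\Phi_n(\alpha)\coloneqq(f^n)^*\alpha\cdot\alpha^{d-1}$$
is a form of degree $d$ on the rational N\'eron--Severi space of $X$. A basis of this space is given by $E$, $Z$, $W$, and the pullback of the hyperplane class. The ample integral classes are Zariski dense. So each coefficient of $\Phi_n$ in this basis is a linear combination, independent of $n$, of finitely many values $\deg_H(f^n)$, and hence is linear recurrent.

Consider the coefficient that corresponds to the monomial $W^2ZE^r$. Since $W^2=0$, only terms in which $(f^n)^*$ is applied to $W$ contribute. This coefficient is therefore a fixed nonzero multiple of $(f^n)^*W\cdot W\cdot Z\cdot E^r$, and $W\cdot Z\cdot E^r=\pm\Lambda$. By \eqref{count}, the sequence $\nu(n)-\min(1,\nu(n))$ is linear recurrent. The subtracted term is eventually constant, so $(\nu(n+1)-\nu(n))$ is linear recurrent as well. This is the indicator sequence of the zero set of $(a_n)$. It takes only finitely many values, and so it is eventually periodic.
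\end{proof}

\end{document}
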